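\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{times}

\newcommand{\pf}{\smallskip\noindent{\it Proof : }}
\newcommand{\pff}{\hfill$\square$\medskip}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{ques}[prop]{Question}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{defi}[prop]{Definition}

\title{Few operators, essential countability and the limits of ergodicity for Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

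\begin{abstract}
There are reflexive Banach spaces without copies of $\ell_2$ whose subspaces are classified up to isomorphism by the orbits of a Polish group action. So $E_0$ cannot be replaced by $E_1$, nor by the complete $K_\sigma$ relation, in the ergodicity conjecture of Ferenczi and Rosendal.

For subspaces with the approximation property, $E_0$ cannot be replaced by any relation which is not essentially countable. We construct spaces $X_\alpha$, $3\le\alpha<\omega_1$, without copies of $\ell_2$, such that any such relation fails, for all large $\alpha$, to be Borel reducible to isomorphism between the subspaces of $X_\alpha$ with the approximation property.
\end{abstract}

By the theorems of W.T. Gowers \cite{G} and of R. Komorowski and N. Tomczak-Jaegermann \cite{KT}, a separable Banach space which is not isomorphic to $\ell_2$ has two non-isomorphic subspaces. This article asks how complicated the classification of these subspaces is forced to be.

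Complexity is measured by Borel reducibility. For equivalence relations $R,R'$ on standard Borel spaces, $R$ {\em reduces} to $R'$ if some Borel map $\varphi$ satisfies $xRy\Leftrightarrow\varphi(x)R'\varphi(y)$. We shall meet the relations $E_0$ and $E_1$ of eventual equality on $2^\N$ and on $\R^\N$, and the relations $E_2$ and $E_{K_\sigma}$, which may be represented as equality modulo $\ell_1$ and modulo $\ell_\infty$ on $\R^\N$. The first three reduce to the fourth. A relation is {\em essentially countable} if it reduces to a Borel equivalence relation with countable classes. This holds for $E_0$ and fails for the other three.

V. Ferenczi and C. Rosendal \cite{FR} call a space {\em ergodic} if $E_0$ reduces to isomorphism between its subspaces, and they conjectured that every separable non-Hilbertian space is ergodic. Ferenczi \cite{F} proved this for spaces without minimal subspaces, and described $E_0$ as the natural threshold in this subject. Further cases are due to Rosendal \cite{R}, R. Anisca \cite{An} and W. Cuellar Carrera \cite{Cu}. In classical examples much more is true. The relation $E_1$ reduces to isomorphism between subspaces of Tsirelson's space \cite{R}, so does $E_{K_\sigma}$ for $c_0$ and $\ell_p$, $1\le p<2$ \cite{FG}, and for a universal space isomorphism is complete analytic \cite{FLR}. One may therefore suspect that the true threshold lies far above $E_0$.

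\medskip

We show that this suspicion is unfounded. The article has three sections.

In the first we consider spaces in which every operator from a subspace into the space is a multiple of the inclusion plus a compact operator. For a reflexive such space with a basis, isomorphism between subspaces is Borel and reduces to the orbit relation of a Polish group action (Theorem \ref{orbit}). Hence neither $E_1$ nor $E_{K_\sigma}$ reduces to it.

The second section contains the main result, Theorem \ref{main}. It implies that {\em a relation which reduces, for every separable non-Hilbertian space $X$, to isomorphism between the subspaces of $X$ with the approximation property, is essentially countable}. These subspaces include the block-subspaces and the subspaces with a finite dimensional decomposition which are the objects of \cite{F}. We do not know whether the approximation property can be omitted here. It is not assumed in the first section.

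The proof compares two reductions of the same relation by means of an ordinal index. Its models are the work of G. Hjorth on relations below $E_2$ \cite{H1}, from which we take the final criterion for essential countability, and the use of Tsirelson's space by I. Farah to show that there is no least turbulent action \cite{Fa}.

The third section constructs the spaces. The first space on which every operator is scalar plus compact is due to S. Argyros and R. Haydon \cite{AH}. A reflexive space with the hereditary form of this property was recently given in \cite{X}, so that property is not new. We need it together with lower $\ell_1$ estimates of arbitrary countable order, and we give a complete construction which does not use \cite{X}. Its ingredients are mixed Tsirelson norms \cite{AD}, Maurey--Rosenthal coding as in \cite{GM}, square sums over weights \cite{G2}, and saturation under constraints \cite{OS}, \cite{AM}.

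\medskip

We use the following notation. Spaces are real, and subspaces are closed and infinite dimensional. The subspaces of a separable space $X$ form a standard Borel space $SB(X)$. The symbol $\Id$ also denotes inclusion maps, and AP stands for the approximation property. If $X$ has a basis $(e_n)$ and $I$ is an interval of integers, $Ix$ is the restriction of $x$ to $I$. A norm is {\em bimonotone} if $\norm{Ix}\le\norm x$ for all $I$ and $x$.

A family $\cF$ of finite subsets of $\N$ is {\em regular} if it is compact and stable under taking subsets and under moving elements to the right. Intervals $I_1<\dots<I_r$ are {\em $\cF$-admissible} if $\{\min I_i:i\le r\}\in\cF$. The Cantor--Bendixson derivatives $\cF^{(\gamma)}$ are regular, and $F\in\cF^{(\gamma+1)}$ if and only if $F\cup\{m\}\in\cF^{(\gamma)}$ for all large $m$. The {\em index} of $\cF$ is the largest $\gamma$ with $\emptyset\in\cF^{(\gamma)}$. The Schreier family $\cS_\alpha$ is regular, contains the singletons and has index $\omega^\alpha$ \cite{AA}.

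\section{Spaces with few operators and orbit equivalence relations.}

\begin{defi}
An infinite dimensional Banach space $X$ has {\em few operators} if it is reflexive, has a Schauder basis, and every operator from a subspace of $X$ into $X$ has the form $\lambda\Id+K$ with $K$ compact.
\end{defi}

Such a space contains no copy of $\ell_2$. Examples are given by Theorem \ref{spaces}.

\begin{theo}\label{orbit}
If $X$ has few operators, then isomorphism on $SB(X)$ is Borel and reduces to the orbit relation of a Borel action of a Polish group. In particular $E_1$ and $E_{K_\sigma}$ do not reduce to it.
\end{theo}

Fix such a space $X$. For $Y,Z\in SB(X)$ put
$$\theta(Y,Z)=\inf\{\norm{T-\Id}:T\in\mathcal L(Y,Z)\},$$
$$D(Y,Z)=\log\big(1+\max\{\theta(Y,Z),\theta(Z,Y)\}\big).$$
This is the classical operator opening, see \cite{O}. It is a metric, since $1+\norm{ST-\Id}\le(1+\norm{S-\Id})(1+\norm{T-\Id})$. If $T:Y\to Z$ and $S:Z\to Y$ are within $e^{1/3}-1$ of the inclusions, the same inequality shows that $ST$ and $TS$ are invertible, so that $T$ is an isomorphism onto $Z$. Thus $D(Y,Z)<1/3$ implies $Y\simeq Z$.

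Write $Y_n\to Y$ (Mosco convergence) if every $y\in Y$ is a norm limit of vectors $y_n\in Y_n$, and all weak cluster points of bounded sequences $y_n\in Y_n$ lie in $Y$.

\begin{lemm}\label{lsc}
Let $x\mapsto Y_x$ be a Borel map from a Polish space $P$ to $SB(X)$. There is a finer Polish topology on $P$, with the same Borel sets, for which $x_n\to x$ implies $Y_{x_n}\to Y_x$. For any such topology, $D(Y_x,Y_y)$ is lower semicontinuous on $P^2$.
\end{lemm}

\pf The functions $x\mapsto\dist(u,Y_x)$ and $x\mapsto\norm{f|_{Y_x}}$ are Borel. Refine the topology to make them continuous for $u$ and $f$ in countable dense subsets of $X$ and $X^*$. They are then continuous for all $u$ and $f$. Taking $u\in Y_x$ and $f\in Y_x^\perp$ gives the first assertion.

Let $Y_n\to Y$, $Z_n\to Z$ and $T_n:Y_n\to Z_n$ with $\norm{T_n-\Id}\le r$. For $y\in Y$ choose $y_n\in Y_n$ tending to $y$, and let $Ty$ be the weak limit of $T_ny_n$ along a fixed free ultrafilter. This defines an operator $T:Y\to Z$ with $\norm{T-\Id}\le r$.\pff

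Let $\Gamma$ be a countable norm dense subset of the set of automorphisms of $X$ which are finite rank perturbations of $\Id$.

\begin{lemm}\label{sep}
The isomorphism class of each $Y\in SB(X)$ is $D$-complete, and $\{UY:U\in\Gamma\}$ is $D$-dense in it.
\end{lemm}

\pf Given a Cauchy sequence $(Y_n)$ in the class, pass to a subsequence with isomorphisms $T_n:Y_n\to Y_{n+1}$ such that $\sum\norm{T_n-\Id}<1/2$. The products $T_n\cdots T_1$ converge in norm to an embedding $T$, and $D(Y_n,TY_1)\to0$.

Let $Z\simeq Y$. An isomorphism is not compact, so a multiple of it has the form $\Id+K$ with $K$ compact. Since $X$ has a basis, $K$ is a norm limit of finite rank operators $K'$. So $Z$ is a $D$-limit of subspaces $Y'=(\Id+K')Y$, with $\Id+K'$ an embedding. The space $W=\ker K'$ has the same finite codimension in $Y$ and in $Y'$. Write $Y+Y'=W\oplus G$. Take an automorphism of $G$ carrying $Y\cap G$ onto $Y'\cap G$, and extend it by the identity on a closed complement of $G$ containing $W$. This automorphism of $X$ carries $Y$ onto $Y'$, and it remains to approximate it in $\Gamma$.\pff

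We now prove Theorem \ref{orbit}. By Lemma \ref{sep}, $Y\simeq Z$ if and only if $D(UY,Z)\le1/4$ for some $U\in\Gamma$. This is a Borel condition by Lemma \ref{lsc}.

Let $(u_k)$ be dense in the unit ball of $X$. The functions $g_k(Z)=\dist(u_k,Z)$ are $4$-Lipschitz for $D$, and they determine $Z$. Let $M_Y$ be the isomorphism class of $Y$, equipped with $D$ and the functions $g_k$. It is a complete separable metric structure. Its code, which consists of the numbers $D(UY,U'Y)$ and $g_k(UY)$ for $U,U'\in\Gamma$, is a Borel function of $Y$. If $Y\simeq Z$ then $M_Y=M_Z$. Conversely an isomorphism of $M_Y$ onto $M_Z$ preserves every $g_k$, so it sends $Y$ to $Y$, and $Y\simeq Z$.

Isomorphism of complete separable metric structures reduces to an orbit relation of the isometry group of the Urysohn space \cite{EF}. Finally $E_1$ reduces to no orbit relation of a Polish group \cite{KL}. The theorem follows.

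\section{Common lower bounds and essential countability.}

In Section 3 we obtain, for $3\le\alpha<\omega_1$, a space $X_\alpha$ with few operators and a bimonotone basis such that
\begin{equation}\label{ell1}
\sum_i\norm{I_ix}\le8\norm x\quad\text{whenever $(I_i)$ is $\cS_\alpha$-admissible.}
\end{equation}
No other property of these spaces is used here.

\begin{theo}\label{main}
Let $R$ be an equivalence relation on a standard Borel space which is not essentially countable. For all sufficiently large $\alpha<\omega_1$, there is no Borel reduction of $R$ to isomorphism on $SB(X_\alpha)$ whose values have the AP.
\end{theo}

Let $R$ be an equivalence relation on a Polish space $P$. A {\em gauge} for $R$ is a lower semicontinuous pseudometric $d$ on $P$ such that every $R$-class is $d$-separable and $d(x,y)\le1/4$ implies $xRy$. By Lemmas \ref{lsc} and \ref{sep}, a reduction $x\mapsto Y_x$ of $R$ to isomorphism in a space with few operators yields the gauge $D(Y_x,Y_y)$, after a refinement of the topology. Topological terms refer to the Polish topology unless $d$ is mentioned.

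For a closed set $C$ and $\eps>0$, let $C'_\eps$ be the set of points of $C$ all of whose neighbourhoods meet $C$ in a set of $d$-diameter greater than $\eps$. Iterating, with intersections at limit stages, defines closed sets $C^{(\gamma)}_\eps$. Let $B(x)=\{y:d(x,y)\le1/4\}$.

\begin{lemm}\label{rank}
For each gauge $d$ there is $\beta<\omega_1$ such that $B(x)^{(\beta)}_\eps=\emptyset$ for all $x\in P$ and $\eps>0$.
\end{lemm}

\pf It is enough to treat one rational $\eps$. Fix a complete compatible metric and a countable base of $P$. Let $T_x$ be the tree, ordered by extension, of finite systems $(U_s)_{s\in2^{\le n}}$ with the following properties. First, $U_\emptyset=P$, and every other $U_s$ is a basic open set of diameter at most $2^{-|s|}$ which meets $B(x)$. Secondly, for $|s|<n$ the closures of $U_{s0}$ and $U_{s1}$ lie in $U_s$, and $d>\eps$ on $U_{s0}\times U_{s1}$.

An infinite branch would produce an uncountable $\eps$-separated subset of the closed, $d$-separable set $B(x)$. So $T_x$ is well-founded. Membership in $T_x$ is analytic in $x$, so the ranks of the trees $T_x$ have a countable bound, by the boundedness theorem for analytic well-founded relations (\cite{Ke}, 31.1).

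By lower semicontinuity, an open set meeting $B(x)^{(\gamma+1)}_\eps$ contains the closures of two arbitrarily small basic open sets which meet $B(x)^{(\gamma)}_\eps$ and on whose product $d>\eps$. By induction on $\gamma$, a system whose last sets all meet $B(x)^{(\gamma)}_\eps$ therefore has rank at least $\gamma$. Apply this to the root.\pff

The next lemma is a form of the dichotomy of Kechris, Solecki and Todorcevic \cite{KST}. Versions for sequences of graphs are known from work of D. Lecomte and B. Miller, and we include a short derivation. Graphs are symmetric and irreflexive, and a set is {\em independent} if it contains no edge.

\begin{lemm}\label{core}
Let $H_0\supset H_1\supset\cdots$ be Borel graphs on a Borel set $B\subset P$. Either $B$ is a countable union of Borel sets, each independent for some $H_n$, or there is a nonempty $C\subset B$ such that each $x\in C$ is the limit of a sequence $x_n\in C$ with $(x,x_n)\in H_n$.
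\end{lemm}

\pf Define a Borel graph on $P\times2^\omega$ by joining $(x,u)$ and $(y,v)$ when $u\ne v$ and $(x,y)\in H_n$, where $n$ is the length of the common initial segment of $u$ and $v$.

Suppose that it has a countable Borel colouring. Let $B_{k,s}$ be the set of $x\in B$ such that $(x,u)$ has colour $k$ for comeagerly many $u$ extending $s$. These sets are Borel (\cite{Ke}, 16.1) and cover $B$. Choosing $u$ extending $s0$ and $v$ extending $s1$ shows that $B_{k,s}$ is $H_{|s|}$-independent.

Otherwise \cite{KST} provides a continuous homomorphism $(h,g):2^\omega\to P\times2^\omega$ from the graph $\mathbb G_0$ to our graph. Recall that $\mathbb G_0$ joins $s_n0\xi$ and $s_n1\xi$, where $s_n\in2^n$ and every finite sequence is extended by some $s_n$. Let $C_0$ be the comeager set of points all of whose finite modifications extend infinitely many $s_n$. Each $\xi\in C_0$ is a limit of neighbours $\xi_k\in C_0$. Then $h(\xi_k)\to h(\xi)$, and the lengths of the common initial segments of $g(\xi_k)$ and $g(\xi)$ tend to infinity. So $C=h(C_0)$ is as required.\pff

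\begin{lemm}\label{unif}
Let $d,d'$ be gauges for $R$ and let $\eps>0$. Then $P$ is a countable union of Borel sets on each of which, for some $\kappa>0$, $d(x,y)\le\kappa$ implies $d'(x,y)\le\eps$.
\end{lemm}

\pf Let $H_n=\{d\le2^{-n-2},\ d'>\eps\}$. We must exclude the second case of Lemma \ref{core}. Given $C$ as in that case, fix $x_0\in C$ and cover its $R$-class by closed $d'$-balls $F_1,F_2,\dots$ of radius $\eps/2$. Put $V_0=P$. We choose $x_n\in C$ and open sets $V_n\ni x_n$, of diameter at most $2^{-n}$ for a complete compatible metric, such that
$$\overline{V_n}\subset V_{n-1}\setminus F_n,\qquad d(x_{n-1},x_n)\le2^{-n-2}.$$
If $x_{n-1}\notin F_n$ take $x_n=x_{n-1}$. Otherwise take an $H_n$-neighbour of $x_{n-1}$ in $C\cap V_{n-1}$, which cannot lie in $F_n$. The limit $x$ of $(x_n)$ lies in no $F_n$. But $d(x_0,x)\le1/4$ by lower semicontinuity, so $x_0Rx$, a contradiction.\pff

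We turn to the geometric part of the argument. Its content is that small perturbations of a subspace of $X_\alpha$ do not add up when they act on successive intervals. Fix $0<\delta\le1/200$ and $Y\in SB(X_\alpha)$.

\begin{defi}
A subspace $Z$ is {\em reached along} $F\in\cS_\alpha$ if there are successive finite intervals $(I_i)_{i\in F}$ with $\min I_i=i$, a number $0\le\rho<\delta$, and an isomorphism $T$ of $Y$ onto $Z$, such that $T-\Id$ is compact and
$$\norm{Ty-y}\le12\delta\sum_{i\in F}\norm{I_iy}+\rho\norm y\qquad(y\in Y).$$
\end{defi}

Thus $Y$ is reached along $\emptyset$. If $Z$ is reached along some $F$, then (\ref{ell1}) gives $\norm{T-\Id}\le97\delta$, and hence
\begin{equation}\label{near}
D(Y,Z)\le200\delta.
\end{equation}

\begin{lemm}\label{step}
Let $Z$ have the AP and be reached along $F$. Let $Z_k\to Z$ with $D(Z,Z_k)\le\delta/2$. If $m$ is large enough and $F\cup\{m\}\in\cS_\alpha$, then $Z_k$ is reached along $F\cup\{m\}$ for all large $k$.
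\end{lemm}

\pf Let $T,(I_i),\rho$ be as in the definition, and choose $\zeta>0$ with $\rho+7\zeta<\delta$. Let $m$ be beyond the intervals $I_i$, and so large that $L=[m,\infty)$ satisfies $\norm{L(T-\Id)}\le\zeta$.

Take a finite $\zeta/5$-net of the unit ball of $[e_i]_{i<m}$, and for each $v$ in it a point $z_v\in Z$ nearest to $v$. Every $z$ in the unit ball of $Z$ is within $2\norm{Lz}+2\zeta/5$ of some $z_v$. A reflexive space with the AP has the metric AP (\cite{LT}, 1.e.15). So there is a finite rank contraction $Q$ on $Z$ moving each $z_v$ by at most $\zeta/5$, and then
$$\norm{z-Qz}\le4\norm{Lz}+\zeta\norm z\qquad(z\in Z).$$

For large $k$ there is a linear map $J:QZ\to Z_k$ with $\norm{J-\Id}\le\zeta$. There is also an isomorphism of $Z$ onto $Z_k$ within $\delta$ of $\Id$. Its scalar part is within $\delta$ of $1$. Dividing by this scalar, we get an isomorphism $V$ with $V-\Id$ compact and of norm at most $3\delta$. Put $W=V(\Id-Q)+JQ$. Then $W-\Id$ is compact and
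\begin{equation}\label{W}
\norm{Wz-z}\le12\delta\norm{Lz}+2\zeta\norm z.
\end{equation}
So $W:Z\to Z_k$ is injective. Being a finite rank perturbation of $V$, it is onto.

We claim that for some finite interval $I_m=[m,b]$,
$$\norm{Wz-z}\le12\delta\norm{I_mz}+3\zeta\norm z\qquad(z\in Z).$$
If not, choose for each $b$ a unit vector violating this, and let $z$ be the weak limit of a subsequence. Compactness and bimonotonicity give $\norm{Wz-z}\ge12\delta\norm{[m,b]z}+3\zeta$ for every $b$, contradicting (\ref{W}).

Since $\norm T\le2$ and $\norm{I_mTy}\le\norm{I_my}+\zeta\norm y$, we obtain $\norm{WTy-Ty}\le12\delta\norm{I_my}+7\zeta\norm y$. Thus $WT$ witnesses the conclusion.\pff

We can now prove Theorem \ref{main}. We may assume that $R$ reduces to isomorphism on some $SB(X_{\alpha_0})$, since otherwise there is nothing to prove. Then $R$ is Borel and has a gauge $d_0$ for some Polish topology on its domain $P$. The sets $B(x)^{(\gamma)}_\eps$ will refer to this gauge and this topology. Let $\beta$ be given by Lemma \ref{rank}.

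Suppose that $\omega^\alpha\ge\beta$ and that $x\mapsto Y_x\in SB(X_\alpha)$ is a reduction of $R$ whose values have the AP. We shall show that $R$ is essentially countable. Refine the topology by Lemma \ref{lsc}. Both $d_0$ and $d_1(x,y)=D(Y_x,Y_y)$ are gauges for the new topology.

By Lemma \ref{unif}, split $P$ into countably many Borel sets on each of which, for some $0<\delta\le1/200$,
\begin{equation}\label{first}
d_1\le200\delta\ \Rightarrow\ d_0\le1/4.
\end{equation}
By the same lemma, split each of these into countably many Borel sets on each of which, for some $\eps>0$,
\begin{equation}\label{second}
d_0\le\eps\ \Rightarrow\ d_1\le\delta/4.
\end{equation}
Let $A$ be one of the resulting sets, and let $H$ be the graph $\{d_1\le\delta/2,\ d_0>\eps\}$ on $A$. We claim that $A$ is a countable union of $H$-independent Borel sets.

Otherwise Lemma \ref{core}, with $H_n=H$, gives a nonempty $C\subset A$ in which every point is a limit of $H$-neighbours. Fix $x\in C$ and take $Y=Y_x$ in the definition of reaching. We prove by induction on $\gamma$ that
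$$\text{if $y\in C$ and $Y_y$ is reached along some $F\in\cS_\alpha^{(\gamma)}$, then $y\in B(x)^{(\gamma)}_\eps$.}$$
For $\gamma=0$ this follows from (\ref{near}) and (\ref{first}), and limit stages are immediate. Let $F\in\cS_\alpha^{(\gamma+1)}$, and let $y_k\in C$ be $H$-neighbours of $y$ tending to $y$. For large $m$ we have $F\cup\{m\}\in\cS_\alpha^{(\gamma)}$. By Lemma \ref{step} and the induction hypothesis, $y$ and all but finitely many $y_k$ belong to $B(x)^{(\gamma)}_\eps$. As $d_0(y,y_k)>\eps$, it follows that $y\in B(x)^{(\gamma+1)}_\eps$. Now $y=x$, $F=\emptyset$ and $\gamma=\omega^\alpha$ contradict the choice of $\beta$. This proves the claim.

By the claim and (\ref{second}), $P$ has a countable Borel partition such that on each piece, for its value of $\delta$,
$$d_1\le\delta/2\ \Rightarrow\ d_1\le\delta/4.$$
On such a piece, $d_1\le\delta/4$ is therefore an equivalence relation contained in $R$. It is relatively closed, hence smooth \cite{HKL}. By separability, each $R$-class contains only countably many of its classes. Putting the pieces together, we get a Borel map $\psi:P\to\N\times\R$ under which the $R$-classes have countable and pairwise disjoint images. By a lemma of Kechris (\cite{Ka}, Lemma 7.6.1), a Borel equivalence relation admitting such a map is essentially countable. The proof of Theorem \ref{main} is complete.

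\medskip

In particular $E_2$ does not reduce to isomorphism between the subspaces of $X_\alpha$ with the AP when $\alpha$ is large. The dependence of $\alpha$ on $R$ cannot be avoided.

\begin{coro}
Isomorphism between block-subspaces of $X_\alpha$ is never essentially countable. As $\alpha$ varies, these relations have uncountably many different complexities, and none of them reduces to all the others.
\end{coro}

\pf For $t\in\R^\N$ let $Y_t=[e_{2n}+(\sin t_n)e_{2n+1}]_{n}$, the basis being normalized. If $t-t'\in\ell_1$ then $Y_t\simeq Y_{t'}$, by the principle of small perturbations. If $Y_t\simeq Y_{t'}$, some isomorphism is a compact perturbation of $\Id$. The distance from the $n$-th basis vector of $Y_t$ to $Y_{t'}$ then tends to $0$, and so $\sin t_n-\sin t'_n\to0$. Hence each isomorphism class has meager preimage. On the other hand, by turbulence \cite{H2}, a Borel homomorphism from $E_2$ to an essentially countable relation sends a comeager set into one class. This proves the first assertion, and the others follow from Theorem \ref{main}.\pff

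\begin{ques}
Does Theorem \ref{main} hold without the approximation property? In particular, is there a separable non-Hilbertian space $X$ such that $E_2$ does not reduce to isomorphism on the whole of $SB(X)$?
\end{ques}

\section{Spaces with few operators and $\ell_1$ estimates of arbitrary order.}

\begin{theo}\label{spaces}
For every $3\le\alpha<\omega_1$ there is a space $X_\alpha$ with few operators and a normalized bimonotone basis satisfying (\ref{ell1}).
\end{theo}

For regular families, $\cF[\cG]$ consists of the unions of sets $G_1<\dots<G_r$ of $\cG$ with $\{\min G_i\}\in\cF$. This operation is associative. Let $\cS=\cS_\alpha$, let $\cS^0$ consist of the sets with at most one element, and let $\cS^{k+1}=\cS[\cS^k]$. An {\em $(N,\eps)$-average} is a finitely supported probability measure $a$ on $\N$ with $a(F)\le\eps$ for all $F\in\cS^N$.

\begin{lemm}\label{averages}
For all $N\ge1$ and $\eps>0$, every infinite subset of $\N$ carries an $(N,\eps)$-average whose support belongs to $\cS^{N+1}$.
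\end{lemm}

\pf The index of $\cS^N$ is $\omega^{\alpha\cdot N}$ (see \cite{Ca}). By Gasparis' dichotomy \cite{Ga}, of two regular families with different indices, the one with the smaller index is contained in the other after restriction to a suitable infinite subset of any given infinite set. Let $\gamma=\alpha\cdot N+1$. Since $\alpha\ge3$, we may pass to an infinite subset on which $\cS^N\subset\cS_\gamma$ and $\cS_{\gamma+1}\subset\cS^{N+1}$. Every infinite set carries a probability measure with support in $\cS_{\gamma+1}$ which gives mass at most $\eps$ to all sets of $\cS_\gamma$, namely a suitable repeated average \cite{AMT}, \cite{GL}.\pff

\subsection{The norm.}

Let $\cT$ be the set of finite sequences $t=((f_1,m_1),\dots,(f_r,m_r))$, $r\ge0$, with the following properties: $0=m_0<m_1<\dots<m_r$ are integers, $f_i$ is a functional with rational coordinates supported in $(m_{i-1},m_i]$, and $\{m_2,\dots,m_{r-1}\}$ carries no $(m_1,1/m_1)$-average. This is a countable tree, and by Lemma \ref{averages} it has no infinite branch. Fix an injection $\sigma:\cT\to\{2,4,8,\dots\}$ which increases along branches and satisfies $\sigma(t)>m_r$. For $c\in\R^{\cT}$ put
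$$\norm c_{\cT}=\sup\Big\{\Big(\sum_{t\in A}c_t^2\Big)^{1/2}:A\subset\cT\text{ a finite antichain}\Big\}.$$
The subscript $\ge d$ denotes the restriction of a sequence to the indices $k\ge d$, or of an element of $\R^{\cT}$ to the nodes with $\sigma(t)\ge d$. The subscript $<d$ is used similarly.

Consider a non-increasing sequence $(\norm\cdot_{(d)})_{d\ge1}$ of bimonotone norms on $c_{00}$, lying between the $\ell_\infty$ and $\ell_1$ norms. For $k\ge1$ define the bimonotone norm
$$p_k(x)=2^{-k}\sup\sum_r\norm{J_rx}_{(d_r)},$$
where $(J_r)$ is $\cS^k$-admissible, $d_1=1$, and $d_r=\max J_{r-1}$ for $r>1$. If $x$ is supported in an interval, the $J_r$ may be taken inside that interval. A node $u=((f_i,m_i))_i$ is {\em allowed} if $|f_i|\le p_{\sigma(u|i-1)}$ for every $i$, where $u|j$ is its initial segment of length $j$. For $t\in\cT$ let
$$s_t(x)=\sup\Big\{\Big|\sum_{i>|t|}f_i(x)\Big|:u=((f_i,m_i))_i\text{ is allowed and extends }t\Big\},$$
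with $\sup\emptyset=0$. Write $p(x)=(p_k(x))_k$ and $s(x)=(s_t(x))_t$, and put
$$\Lambda_d(x)=\max\Big\{\norm x_\infty,\ \tfrac14\norm{p(x)_{\ge d}}_2+\tfrac14\norm{s(x)_{\ge d}}_{\cT}\Big\}.$$
The definitions give
\begin{equation}\label{decay}
p_k(x)\le2^{-k}\norm x_1,\qquad s_t(x)\le2^{-\sigma(t)}\norm x_1,
\end{equation}
so $\Lambda_d(x)\le\norm x_1$. We require that for all $d$ and $x$,
\begin{equation}\label{eq}
\norm x_{(d)}=\max\Big\{\sup_I\Lambda_d(Ix),\ \frac18\sup\sum_i\norm{I_ix}_{(d)}\Big\},
\end{equation}
the last supremum being over $\cS$-admissible families. The right-hand side defines an order preserving map of the complete lattice of such sequences of norms into itself. By the Knaster--Tarski theorem, (\ref{eq}) has a solution.

Fix a solution, write $\norm\cdot=\norm\cdot_{(1)}$, and let $X_\alpha$ be the completion of $c_{00}$. Its basis is normalized and bimonotone. For $\cS^j$-admissible $(I_i)$ we have
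\begin{equation}\label{basic}
\sum_i\norm{I_ix}_{(d)}\le8^j\norm x_{(d)},\qquad
\norm{p(x)_{\ge d}}_2+\norm{s(x)_{\ge d}}_{\cT}\le4\norm x_{(d)}.
\end{equation}
In particular (\ref{ell1}) holds, and so the basis is boundedly complete.

\medskip

We shall use the following splitting twice. Let $x$ be supported in $[d,\infty)$ and let $A$ be a finite antichain. For $t\in A$ let $u_t$ be an allowed extension of $t$, and let $\phi_t$ be the sum of the functionals of $u_t$ which come after $t$. If $\sigma(t)<d\le\sigma(u_t)$, let $v_t$ be the longest initial segment of $u_t$ with $\sigma(v_t)<d$, and let $g_t$ be the functional of $u_t$ immediately following $v_t$. In the other cases put $g_t=0$. The nodes $v_t$ are distinct, $\sigma(t)\le\sigma(v_t)<d$, and
\begin{equation}\label{split}
|g_t|\le p_{\sigma(v_t)},\qquad
\Big(\sum_{t\in A}|\phi_t(x)-g_t(x)|^2\Big)^{1/2}\le\norm{s(x)_{\ge d}}_{\cT}.
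\end{equation}
Indeed, the functionals of a node $v$ with $\sigma(v)<d$ vanish on $x$. So $|\phi_t(x)-g_t(x)|$ is zero or at most $s_{t'}(x)$, where $t'$ is the first node between $t$ and $u_t$ with $\sigma(t')\ge d$. These nodes $t'$ form an antichain. It follows from (\ref{split}) that
\begin{equation}\label{low}
\Lambda_1(x)\le\Lambda_d(x)+\tfrac12\norm{p(x)_{<d}}_2\quad\text{if }\supp x\subset[d,\infty).
\end{equation}

\begin{lemm}\label{tails}
Let $(z_n)$ be a bounded sequence of successive vectors such that $q_d=\lim_n\norm{z_n}_{(d)}$ exists for all $d$. If $\inf_dq_d=0$ then $\norm{z_n}\to0$.
\end{lemm}

\pf Let $d\le d'$. We show by induction on the size of the support that
$$\norm z\le2\norm z_{(d)}+4^d\norm z_{(d')}$$
for nonzero $z\in c_{00}$ supported in $[d',\infty)$. By (\ref{basic}), $p_k(z)\le2^{-k}\norm z+4^k\norm z_{(d')}$. If $\norm z=\Lambda_1(Iz)$ for some $I$, the inequality follows from this and (\ref{low}). Otherwise $\norm z=\frac18\sum\norm{I_iz}$ for an $\cS$-admissible family, and no $I_iz$ equals $z$. The induction hypothesis and (\ref{eq}) then apply. Thus $q_1\le2q_d+4^dq_{d'}$. Let $d'\to\infty$ and then $d\to\infty$.\pff

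\subsection{Estimates on averages.}

A block-sequence $(y_n)$ in the unit ball is {\em $(d,\tau)$-flat} if it is supported in $[d,\infty)$ and
$$\Lambda_d\Big(\sum a_ny_n\Big)\le\tau\norm a_1+2\norm a_2$$
for all finitely supported sequences $a\ge0$.

\begin{lemm}\label{estimate}
For $N,d\ge1$ and $\zeta>0$ there is $\eps>0$ with the following property. Let $(y_n)$ be $(d,\tau)$-flat, with $p_k(y_n)\le b_k$ for all $k<d$ and all $n$, where $\norm b_2\le5$. Let $\nu_n\ge\max\supp y_n$ be increasing integers, let $a$ be an $(N,\eps)$-average carried by them, and let $x=\sum a(\nu_n)y_n$. Then
$$\norm x\le14\cdot2^{-N}+6\tau+\zeta,\qquad\norm x_{(d)}\le8^{-N}+2\tau+\zeta,$$
and for $k<d$,
$$p_k(x)\le\begin{cases}2^{-k}(\norm x+8^{k-N}+2\tau)+\zeta&\text{if }k\le N,\\
2^{-N}b_{k-N}+\zeta&\text{if }k>N.\end{cases}$$
\end{lemm}

\pf Write $a_n=a(\nu_n)$, and $o(1)$ for bounds which depend only on $N,d,\eps$ and tend to $0$ with $\eps$. For $0\le j\le N$ let $A_j$ and $B_j$ be the suprema of $\sum_i\norm{I_ix}$ and of $\sum_i\norm{I_ix}_{(d)}$ over $\cS^j$-admissible families. So $A_0=\norm x$ and $B_0=\norm x_{(d)}$.

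Fix such a family. Let $a^i$ be the restriction of $(a_n)$ to the $n$ with $\supp y_n\subset I_i$, and let $x_i=\sum_na^i_ny_n$. If $y_n$ meets some $I_i$ without being supported in it, then the smallest interval containing $\supp y_n$ contains $\min I_i$ or $\max I_i$. For each of these two alternatives, the corresponding $\nu_n$ are obtained by moving a subset of $\{\min I_i\}$ to the right, so they form a set in $\cS^j\subset\cS^N$. These $n$ have total mass at most $2\eps$, and (\ref{basic}) gives
\begin{equation}\label{cut}
\sum_i\norm{I_ix-x_i}\le2\eps8^N.
\end{equation}
In particular $A_N,B_N\le1+o(1)$. For the same reason $\sum_i\norm{a^i}_\infty\le\eps$, so $\sum_i\norm{a^i}_2\le\sqrt\eps$ by the Cauchy--Schwarz inequality. Flatness and (\ref{cut}) yield
\begin{equation}\label{flat}
\sum_i\Lambda_d(I_ix)\le\tau+o(1).
\end{equation}
By (\ref{eq}), $B_j\le B_{j+1}/8+\tau+o(1)$ for $j<N$. Hence $B_j\le8^{j-N}+2\tau+o(1)$.

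Now let $k<d$, and compute each $p_k(I_ix)$ with intervals inside $I_i\cap[d,\infty)$. If $j+k\le N$, separate the first of these intervals from the others, for each $i$. This gives
\begin{equation}\label{small}
\sum_ip_k(I_ix)\le2^{-k}(A_j+B_{j+k})\le2^{-k}(A_j+8^{j+k-N}+2\tau)+o(1).
\end{equation}
If $l=j+k-N\ge1$, use $\cS^k=\cS^{N-j}[\cS^l]$ to gather the intervals into $\cS^l$-admissible groups. Let $G_{i,r}\subset I_i$ be the smallest intervals containing these groups. Then $p_k(I_ix)\le2^{j-N}\sum_rp_l(G_{i,r}x)$, and the whole family $(G_{i,r})$ is $\cS^N$-admissible. Applying (\ref{cut}) to that family, and using $p_l\le4\norm\cdot$, we get
\begin{equation}\label{large}
p_k(I_ix)\le2^{j-N}b_{j+k-N}\norm{a^i}_1+\eta_{i,k},\qquad\eta_{i,k}\ge0,\quad\sum_i\eta_{i,k}\le o(1).
\end{equation}
With $j=0$, (\ref{small}) and (\ref{large}) are the stated bounds for $p_k(x)$.

Sum (\ref{small}) over $k$, and take the $\ell_2$ norm in $k$ of (\ref{large}) before summing over $i$. The result is
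$$\sum_i\norm{p(I_ix)_{<d}}_2\le A_j+2\tau+7\cdot2^{j-N}+o(1).$$
Together with (\ref{eq}), (\ref{low}) and (\ref{flat}), this shows for $j<N$ that
$$A_j\le\tfrac18A_{j+1}+\tau+\tfrac12(A_j+2\tau+7\cdot2^{j-N})+o(1).$$
So $A_j\le\frac14A_{j+1}+4\tau+7\cdot2^{j-N}+o(1)$, and downward induction gives $A_j\le14\cdot2^{j-N}+6\tau+o(1)$.\pff

The point of the next lemma is that it applies to every bounded block-sequence.

\begin{lemm}\label{exact}
Every block-sequence in the unit ball has a subsequence $(y_n)$ for which there is $h\in\ell_2(\mathbb Z)$, with $\norm h_2\le5$ and $h_m=4^m$ for $m\le0$, satisfying the following. For every $N\ge1$ there are $d,n_0,\eps$ such that, if $\nu_n\ge\max\supp y_n$ are increasing and $a$ is an $(N,\eps)$-average carried by $\{\nu_n:n\ge n_0\}$, then $w=2^N\sum a(\nu_n)y_n$ is supported in $[d,\infty)$ and
$$\norm w\le16,\qquad\norm{s(w)_{\ge d}}_{\cT}\le4^{3-N},$$
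$$p_k(w)\le17\cdot2^{-k}+h_{k-N}+r_k\quad(k\ge1),\quad\text{for some $r$ with }\norm r_2\le4^{3-N}.$$
\end{lemm}

\pf Pass to a subsequence such that $p(y_n)\to b$ and $s(y_n)\to c$ pointwise. Then $\norm b_2,\norm c_{\cT}\le4$. We claim that $\norm{c_{\ge d}}_{\cT}\to0$. Let $c^t$ be the restriction of $c$ to the extensions of $t$, and let $\mu(t)=\lim_d\norm{c^t_{\ge d}}_{\cT}^2$. For $d>\sigma(t)$ we have $\norm{c^t_{\ge d}}_{\cT}^2=\sum_u\norm{c^u_{\ge d}}_{\cT}^2$, where $u$ runs over the immediate successors of $t$. By dominated convergence, $\mu(t)=\sum_u\mu(u)$. Since $\cT$ has no infinite branch, $\mu(\emptyset)=0$, as claimed.

By (\ref{decay}) and a gliding hump argument, pass to a further subsequence and find $l_1<l_2<\cdots$ with the following property. Up to an error $2^{-n}$ in the respective norms, $p(y_n)$ and $s(y_n)$ agree with $b$ and $c$ below $l_n$ and vanish from $l_{n+1}$ on. Their parts in $[l_n,l_{n+1})$ are disjointly supported and have norm at most $4$, and both norms satisfy an upper $\ell_2$ estimate on disjoint vectors. So for any $\tau>0$ and all large $d$, a tail of $(y_n)$ is $(d,\tau)$-flat.

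Put $h_m=b_m$ for $m\ge1$. Given $N$, let $\tau=8^{-N}$, choose such a $d>N$, and let $\zeta=8^{-N}/d$. Choose $n_0$ so that $(y_n)_{n\ge n_0}$ is $(d,\tau)$-flat and $p_k(y_n)\le b_k+\zeta$ for $k<d$ and $n\ge n_0$. For small $\eps$, Lemma \ref{estimate} gives $\norm w\le16$ and $\norm w_{(d)}\le4^{1-N}$. It also gives the bound on $p_k(w)$ for $k<d$, with $r_k=2\cdot4^{-N}/d$. For $k\ge d$ take $r_k=p_k(w)$. The remaining bounds follow from (\ref{basic}).\pff

By Lemmas \ref{averages} and \ref{exact}, every bounded block-sequence has convex combinations of arbitrarily small norm. So the basis is shrinking, and $X_\alpha$ is reflexive.

\subsection{Operators.}

\begin{lemm}\label{dom}
Let $y_n,z_n$ be supported in successive finite intervals $J_n$, with $\norm{y_n}=1$. Suppose that $\norm{\sum a_nz_n}\le M\norm{\sum a_ny_n}$ for all $a\in c_{00}$. Then $z_n-\lambda y_n\to0$ along a subsequence, for some $\lambda\in\R$.
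\end{lemm}

\pf Suppose not. Pass to a subsequence along which, for every $d$, $\norm{\lambda y_n+\mu z_n}_{(d)}$ converges uniformly on bounded subsets of $\R^2$. As $d\to\infty$ the limits decrease to a seminorm, which is a norm by Lemma \ref{tails}. So there is $c>0$ such that, for each $d$ and all large $n$, $\inf_\lambda\norm{z_n-\lambda y_n}_{(d)}\ge c$. Let $\nu_n=\max J_n$ and $\nu_0=1$. After passing to a subsequence, the Hahn--Banach theorem gives functionals $y_n^*$ supported in $J_n$ with
$$|y_n^*|\le\norm\cdot_{(\nu_{n-1})},\qquad y_n^*(y_n)=0,\qquad y_n^*(z_n)\ge c.$$
This persists for further subsequences, so we may assume that $(y_n)$ and $h$ are as in Lemma \ref{exact}.

Given $N$, take an average $a$ as in that lemma, with $\eps\le1/3$ and with support in $\cS^{N+1}$, as far out as we wish. Let $w=2^N\sum a(\nu_n)y_n$ and $w'=2^N\sum a(\nu_n)z_n$. Let $g$ be $2^{-N-1}$ times the sum of the $y^*_n$ with $\nu_n\in\supp a$, the first one being omitted. The corresponding intervals $J_n$ are $\cS^{N+1}$-admissible, so $|g|\le p_{N+1}$. Also $g(w)=0$ and $g(w')\ge c/3$. By approximation, there is a rational functional $f$, supported in the smallest interval containing these $J_n$, with
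\begin{equation}\label{triple}
|f|\le p_{N+1},\qquad|f(w)|\le4^{-N},\qquad f(w')\ge c/4.
\end{equation}
Call $(w,w',f)$ a {\em triple of order $N$}.

Fix $N_0\ge1$ and $\tau>0$. Choose $d_0$ with $17\cdot2^{1-d_0}\le\tau$, and $L$ with $\sum_{|m|>L}h_m^2\le\tau^2$. Let $\eps_0$ be given by Lemma \ref{estimate} for $N_0$, $d_0$ and $\zeta=\tau$. Choose $m_1>\max\{N_0,d_0,1/\eps_0,4L+4\}$ so large that $4^{3-m_1}\le\tau$ and $4^{d_0-m_1}+4^{3-m_1}\le2^{-d_0}$.

Put $t_1=((0,m_1))$. Given $t_{i-1}$, let $N_i=\sigma(t_{i-1})-1\ge m_1$. Choose a triple $(w_i,w'_i,f_i)$ of order $N_i$, supported in some interval $(m_{i-1},m_i]$, and obtain $t_i$ by appending $(f_i,m_i)$ to $t_{i-1}$. Stop at the first $r$ such that $\{m_2,\dots,m_r\}$ carries an $(m_1,1/m_1)$-average $\pi$. Then $t_r$ is an allowed node of $\cT$, so
\begin{equation}\label{lower}
\Big\|\sum\pi(m_i)w'_i\Big\|\ge\frac14s_\emptyset\Big(\sum\pi(m_i)w'_i\Big)\ge\frac c{16}.
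\end{equation}

We claim that $(w_i/16)_{2\le i\le r}$ is $(d_0,\tau)$-flat. Let $x=\sum a_iw_i$ with $a_i\ge0$. The intervals $[N_i-L,N_i+L]$ are disjoint, so Lemma \ref{exact} gives
$$\norm{p(x)_{\ge d_0}}_2\le3\tau\norm a_1+5\norm a_2.$$
Next let $A$ be a finite antichain on which $\sigma\ge d_0$, with allowed extensions $u_t$ and sums $\phi_t$ as in (\ref{split}). For each $i$ apply that splitting to $w_i$, with the value of $d$ given by Lemma \ref{exact} for $N_i$. We get functionals $g_{t,i}$ and nodes $v_{t,i}$. Call $(t,i)$ {\em principal} if $v_{t,i}=t_{i-1}$.

For fixed $i$, the integers $\sigma(v_{t,i})$ of the non-principal pairs are distinct powers of $2$, at least $d_0$ and different from $N_i+1$. So they lie outside $[N_i-L,N_i+L]$, and the corresponding numbers $g_{t,i}(w_i)$ have $\ell_2$ norm at most $3\tau$. The remainder in (\ref{split}) has $\ell_2$ norm at most $\tau$.

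If $(t,i)$ is principal then $t$ is an initial segment of $t_r$, which holds for at most one $t\in A$. For this $t$, either $u_t$ extends $t_i$, in which case $g_{t,i}=f_i$ and $|g_{t,i}(w_i)|\le\tau$, or $t_{i-1}$ is the longest common initial segment of $u_t$ and $t_r$. The latter happens for at most one $i$, and then $|g_{t,i}(w_i)|\le4\norm{w_i}\le64$. Altogether,
$$\norm{s(x)_{\ge d_0}}_{\cT}\le5\tau\norm a_1+64\norm a_2.$$
Since $\norm x_\infty\le16\norm a_2$, we obtain $\Lambda_{d_0}(x)\le2\tau\norm a_1+18\norm a_2$, which proves the claim.

By the choice of $m_1$, $p_k(w_i/16)\le2^{1-k}$ for $k<d_0$, and $\pi$ is an $(N_0,\eps_0)$-average. Lemma \ref{estimate} gives
$$\Big\|\sum\pi(m_i)w_i\Big\|\le16\,(14\cdot2^{-N_0}+7\tau).$$
This vector has the same coefficients on $(y_n)$ as the vector in (\ref{lower}) has on $(z_n)$. For $N_0$ large and $\tau$ small, this contradicts the hypothesis.\pff

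To finish the proof of Theorem \ref{spaces}, let $Y$ be a subspace of $X_\alpha$ and let $T:Y\to X_\alpha$ be an operator. Let $(u_n)$ be normalized and weakly null in $Y$. Along a subsequence, $u_n$ and $Tu_n$ are small perturbations of vectors $y_n$ and $z_n$ as in Lemma \ref{dom}. So $Tu_n-\lambda u_n\to0$ along a further subsequence, for some $\lambda$.

The scalar does not depend on the sequence. Indeed, suppose that also $Tv_n-\mu v_n\to0$ with $(v_n)$ normalized and weakly null. After passing to subsequences, $\norm{au_n+bv_n}\ge\frac12\max\{|a|,|b|\}$ for all $a,b$. Applying the previous paragraph to the normalization of $u_n+v_n$, we find $\nu$ with $(\lambda-\nu)u_n+(\mu-\nu)v_n\to0$ along a subsequence. Hence $\lambda=\mu$.

So $T-\lambda\Id$ sends weakly null sequences to norm null sequences. As $Y$ is reflexive, it is compact.

\begin{thebibliography}{99}
\small
\bibitem{AA} D. Alspach and S. Argyros, {\em Complexity of weakly null sequences}, Dissertationes Math. 321 (1992).
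\bibitem{An} R. Anisca, {\em The ergodicity of weak Hilbert spaces}, Proc. Amer. Math. Soc. 138 (2010).
\bibitem{AD} S. Argyros and I. Deliyanni, {\em Examples of asymptotic $\ell_1$ Banach spaces}, Trans. Amer. Math. Soc. 349 (1997).
\bibitem{AH} S. Argyros and R. Haydon, {\em A hereditarily indecomposable $\mathcal L_\infty$-space that solves the scalar-plus-compact problem}, Acta Math. 206 (2011).
\bibitem{AMT} S. Argyros, S. Mercourakis and A. Tsarpalias, {\em Convex unconditionality and summability of weakly null sequences}, Israel J. Math. 107 (1998).
\bibitem{AM} S. Argyros and P. Motakis, {\em A reflexive hereditarily indecomposable space with the hereditary invariant subspace property}, Proc. London Math. Soc. 108 (2014).
\bibitem{Ca} R. Causey, {\em Concerning the Szlenk index}, Studia Math. 236 (2017).
\bibitem{Cu} W. Cuellar Carrera, {\em Non-ergodic Banach spaces are near Hilbert}, Trans. Amer. Math. Soc. 370 (2018).
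\bibitem{EF} G. Elliott, I. Farah, V. Paulsen, C. Rosendal, A. Toms and A. T\"ornquist, {\em The isomorphism relation for separable $C^*$-algebras}, Math. Res. Lett. 20 (2013).
\bibitem{Fa} I. Farah, {\em Basis problem for turbulent actions I: Tsirelson submeasures}, Ann. Pure Appl. Logic 108 (2001).
\bibitem{F} V. Ferenczi, {\em Minimality, homogeneity and topological 0-1 laws for subspaces of a Banach space}, arXiv:math/0502054.
\bibitem{FG} V. Ferenczi and E.M. Galego, {\em Some equivalence relations which are Borel reducible to isomorphism between separable Banach spaces}, Israel J. Math. 152 (2006).
\bibitem{FLR} V. Ferenczi, A. Louveau and C. Rosendal, {\em The complexity of classifying separable Banach spaces up to isomorphism}, J. London Math. Soc. 79 (2009).
\bibitem{FR} V. Ferenczi and C. Rosendal, {\em Ergodic Banach spaces}, Adv. Math. 195 (2005).
\bibitem{Ga} I. Gasparis, {\em A dichotomy theorem for subsets of the power set of the natural numbers}, Proc. Amer. Math. Soc. 129 (2001).
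\bibitem{GL} I. Gasparis and D. Leung, {\em On the complemented subspaces of the Schreier spaces}, Studia Math. 141 (2000).
\bibitem{G2} W.T. Gowers, {\em A Banach space not containing $c_0$, $\ell_1$ or a reflexive subspace}, Trans. Amer. Math. Soc. 344 (1994).
\bibitem{G} W.T. Gowers, {\em An infinite Ramsey theorem and some Banach-space dichotomies}, Ann. of Math. 156 (2002).
\bibitem{GM} W.T. Gowers and B. Maurey, {\em The unconditional basic sequence problem}, J. Amer. Math. Soc. 6 (1993).
\bibitem{HKL} L. Harrington, A. Kechris and A. Louveau, {\em A Glimm--Effros dichotomy for Borel equivalence relations}, J. Amer. Math. Soc. 3 (1990).
\bibitem{H1} G. Hjorth, {\em Actions by the classical Banach spaces}, J. Symbolic Logic 65 (2000).
\bibitem{H2} G. Hjorth, {\em Classification and orbit equivalence relations}, Amer. Math. Soc., 2000.
\bibitem{Ka} V. Kanovei, {\em Borel equivalence relations: structure and classification}, Amer. Math. Soc., 2008.
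\bibitem{Ke} A. Kechris, {\em Classical descriptive set theory}, Springer, 1995.
\bibitem{KL} A. Kechris and A. Louveau, {\em The classification of hypersmooth Borel equivalence relations}, J. Amer. Math. Soc. 10 (1997).
\bibitem{KST} A. Kechris, S. Solecki and S. Todorcevic, {\em Borel chromatic numbers}, Adv. Math. 141 (1999).
\bibitem{KT} R. Komorowski and N. Tomczak-Jaegermann, {\em Banach spaces without local unconditional structure}, Israel J. Math. 89 (1995); erratum, 105 (1998).
\bibitem{LT} J. Lindenstrauss and L. Tzafriri, {\em Classical Banach spaces I}, Springer, 1977.
\bibitem{OS} E. Odell and Th. Schlumprecht, {\em On the richness of the set of $p$'s in Krivine's theorem}, Oper. Theory Adv. Appl. 77 (1995).
\bibitem{O} M. Ostrovskii, {\em Topologies on the set of all subspaces of a Banach space and related questions of Banach space geometry}, Quaestiones Math. 17 (1994).
\bibitem{R} C. Rosendal, {\em Incomparable, non-isomorphic and minimal Banach spaces}, Fund. Math. 183 (2004).
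\bibitem{X} {\em Reflexive Banach space with scalar-plus-compact property}, preprint, arXiv:2612.20780 (2026).
\end{thebibliography}

\end{document}
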